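# The Ball Quotient Theorem for Cubic Surfaces without a Torelli Theorem

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Smooth cubic surfaces and their periods
3. Stable cubic surfaces
4. Proofs of lemmas
5. Topology of degenerations
6. The Jacobian of the period map
7. The tricuspidal surface
8. Proof of the main theorem
9. Notation

## 1. Introduction

The moduli space of plane cubic curves can be identified with the modular curve without ever reconstructing a curve from its periods. A Wronskian shows that the period map is unramified, and the monodromy at the cusp shows that it is proper and of degree one. The aim of this paper is to carry out the same argument for cubic surfaces.

Allcock, Carlson and Toledo [2] attach to a cubic surface the Hodge structure of the triple cover of $\mathbb P^3$ branched along it. They prove that this identifies the moduli space of stable cubic surfaces with the quotient of $\mathbb CH^4$ by the isometry group of a unimodular Eisenstein lattice. Their main theorem also treats framed and marked surfaces, the nodal strata, and the compactifications. We prove all of it, as Theorem 3.8. We also recover their description of the monodromy group and of the orbifold structure (Theorems 2.7 and 3.9).

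The proof in [2] has three substantial inputs:

- the theorems of Clemens and Griffiths [6] that a cubic threefold is determined by its intermediate Jacobian, and that this Jacobian is irreducible;
- the Deligne–Mostow uniformization of six points on a line [8], applied through the Hodge theory of singular threefolds;
- a computation of the monodromy group from Libgober's generators [14] by a reduction algorithm in the lattice.

We need none of these. Our proof has three steps. First, the Jacobian determinant of the periods is a constant times the $(-5/6)$th power of the discriminant, because the two have the same degree of homogeneity. This makes the period map a local isomorphism on all nodal strata at once. Second, the Schwarz lemma at the tricuspidal surface gives properness, so the period map is a covering of the simply connected ball. Third, the monodromy group has only one cusp, since geometric invariant theory adds only one point. It contains the whole stabilizer of that cusp, so it is the full projective isometry group.

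Beauville's exposition [5] follows the plan of [2]. Dolgachev, van Geemen and Kondō [10] obtain the ball quotient from the period theory of K3 surfaces. Looijenga and Swierstra [15] deduce it from a theorem on cubic threefolds that rests on the Torelli theorem for cubic fourfolds. Matsumoto and Terasoma [16] describe the inverse map by theta constants. For a different ball quotient, Engel [11] has recently sketched a proof that a period map has degree one by comparing volumes.

Several of our tools are borrowed. Uniformization by a covering argument is the method of Deligne and Mostow [8], Thurston [18], and Couwenberg, Heckman and Looijenga [7]. Wronskians that are powers of a discriminant are familiar from that hypergeometric setting. From [2] we take the definitions, and we reprove a few local observations made there: Lemmas 3.2 and 3.3, the boundedness argument in (6.1), the proportionality of the null vectors in (7.3), and the Schwarz lemma estimate in (7.5). What we add is the degree count (6.2) and the determination of the monodromy group from its single cusp, in (7.2), (7.4) and (8.4).

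The results assumed are Griffiths' residue description of the cohomology of a hypersurface, elementary singularity theory, the Baily–Borel compactification, the uniqueness of indefinite unimodular Eisenstein lattices, and the classical facts listed in (3.1).

## 2. Smooth cubic surfaces and their periods

This section and the next contain the definitions and statements. Proofs begin in §4.

(2.1) Let $\mathcal C\subset\mathbb C^{20}$ be the space of nonzero cubic forms in $X_0,\dots,X_3$. Let $\Delta$ be the locus of singular forms and put $\mathcal C_0=\mathcal C-\Delta$. A form $F$ defines a surface $S\subset\mathbb P^3$ and a threefold
$$T=\{Y^3=F(X)\}\subset\mathbb P^4 .$$
Put $\omega=e^{2\pi i/3}$, $\theta=\omega-\bar\omega$ and $\mathcal E=\mathbb Z[\omega]$, and let $\sigma$ be the automorphism $Y\mapsto\omega Y$ of $T$. A matrix $A\in GL(4,\mathbb C)$ acts on forms by $(AF)(X)=F(A^{-1}X)$. This action factors through $G=GL(4,\mathbb C)/\langle\omega\rangle$.

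(2.2) For $F\in\mathcal C_0$ let $\Lambda(T)=H^3(T,\mathbb Z)=H_3(T,\mathbb Z)$. This group is torsion free, and it has no nonzero $\sigma$-invariants because $H^3(\mathbb P^3)=0$. It becomes a free $\mathcal E$-module when $\omega$ acts as $\sigma_*=(\sigma^*)^{-1}$. With this convention, projection to the $\bar\omega$-eigenspace of $\sigma^*$ is $\mathcal E$-linear and identifies $\Lambda(T)\otimes_{\mathcal E}\mathbb C$ with $H^3_{\bar\omega}(T)$.

The hermitian form $h(\alpha,\beta)=\theta\int_T\alpha\wedge\bar\beta$ on $H^3_{\bar\omega}(T)$ is related to the intersection form by
$$x\cdot y=\bigl(h(x,y)-\overline{h(x,y)}\bigr)/\theta . \tag{2.2.1}$$
A complex number $z$ lies in $\mathcal E$ exactly when $(\lambda z-\overline{\lambda z})/\theta\in\mathbb Z$ for all $\lambda\in\mathcal E$. Hence, on any free $\mathcal E$-module, (2.2.1) matches $\omega$-invariant integral skew forms with $\mathcal E$-valued hermitian forms. The correspondence preserves unimodularity and orthogonal complements of submodules. In particular, $\Lambda(T)$ is unimodular by Poincaré duality.

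Let $\Omega$ be the contraction of $dX_0\wedge\dots\wedge dX_3\wedge dY$ with the Euler field, and set
$$\phi(F)=\operatorname{Res}\frac{Y\,\Omega}{(Y^3-F)^2}\in H^3(T,\mathbb C).$$

**(2.3) Lemma.** *The form $h$ has signature $(4,1)$. The class $\phi(F)$ spans $H^{2,1}_{\bar\omega}(T)$ and has negative norm.*

(2.4) By [1, Theorem 7.1], every unimodular hermitian $\mathcal E$-lattice of signature $(n,1)$, $n\ge1$, is isometric to the diagonal lattice $\mathcal E^{n,1}$. Thus $\Lambda(T)$ is isometric to $\Lambda=\mathcal E^{4,1}$. Given a locally constant family of isometries $f:\Lambda(T)\to\Lambda$, we call the holomorphic $\mathbb C^{4,1}$-valued function $\Phi=f(\phi)$ a *period vector*.

**(2.5) Lemma.** *A period vector on an open subset of $\mathcal C_0$ is a submersion, and $\Phi(AF)=\det(A)\,\Phi(F)$ for $A$ near the identity. In particular, $\Phi$ is locally $SL(4,\mathbb C)$-invariant and homogeneous of degree $-4/3$.*

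(2.6) A *framing* of $F$ is an isometry $\Lambda(T)\to\Lambda$, taken up to units of $\mathcal E$. The framed forms make up a covering space $\mathcal F_0\to\mathcal C_0$ with group $P\operatorname{Aut}\Lambda$, and $G$ acts on it. We do not assume that it is connected. Let $\mathbb CH^4$ be the ball of negative lines in $\mathbb C^{4,1}$. The *period map*
$$g=[\Phi]:\mathcal F_0\to\mathbb CH^4$$
is $G$-invariant and $P\operatorname{Aut}\Lambda$-equivariant. A base point of $\mathcal F_0$ determines the *monodromy group* $\Gamma\subset\operatorname{Aut}\Lambda$. Its projectivization $P\Gamma$ is the stabilizer of the component containing the base point.

A *short root* is a lattice vector $r$ of norm 1. Its *hexflection*
$$R_r(x)=x+\bar\omega\,h(x,r)\,r$$
multiplies $r$ by $-\omega$ and fixes $r^\perp$. Its *mirror* is the hyperplane of $\mathbb CH^4$ defined by $r^\perp$. Let $\mathcal H$ be the locally finite union of the mirrors, and $\mathcal H^k$ the set of points on exactly $k$ of them. The group $\operatorname{Aut}\Lambda$ is transitive on short roots, since $\Lambda=\mathcal Er\oplus r^\perp$ and $r^\perp\cong\mathcal E^{3,1}$ by (2.4).

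**(2.7) Theorem.** *We have $P\Gamma=P\operatorname{Aut}\Lambda$. More precisely, $\Gamma$ is the group generated by the hexflections in the short roots, and it consists of the isometries whose reduction modulo $\theta$ has spinor norm 1.*

## 3. Stable cubic surfaces

(3.1) We use the following classical facts; see [9] and [17].

1. The hypersurface $\Delta$ is defined by an irreducible polynomial, $\operatorname{disc}$, of degree 32.
2. A form is stable if and only if $S$ has at worst nodes. It is semistable if and only if $S$ has at worst nodes and cusps ($A_2$ singularities). A stable surface has at most four nodes, and each number from 0 to 4 occurs.
3. The group $G$ acts properly, with finite stabilizers, on the open set $\mathcal C_s$ of stable forms. The quotient $M_s=G\backslash\mathcal C_s$ is open in the GIT quotient $M$, which is a normal projective variety.
4. A general cubic surface has no nontrivial projective automorphism.
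5. The monodromy group of $H^2(S,\mathbb Z)$ over $\mathcal C_0$ is the group $W(E_6)$ of all isometries fixing the hyperplane class. Every proper quotient of $W(E_6)$ has order at most 2.

By (1) and (2), the complement of $\mathcal C_s$ in $\mathbb C^{20}$ has codimension at least two. Let $F_\infty=X_0^3-X_1X_2X_3$, whose surface has three cusps.

**(3.2) Lemma.** *If $F$ is semistable but not stable, then $F_\infty$ lies in the closure of its $G$-orbit. Hence $M-M_s$ is a single point $\infty$.*

**(3.3) Lemma.** *A stable form with $k$ nodes has a polydisk neighborhood $W$, with coordinates $t_1,\dots,t_{20}$, in which $\Delta=\{t_1\cdots t_k=0\}$. The meridians of the $k$ branches act on $\Lambda(T)$ by hexflections in mutually orthogonal short roots $r_1,\dots,r_k$. The periods of $\phi$ over classes orthogonal to all the $r_i$ extend holomorphically to $W$.*

(3.4) Let $\mathcal F_s$ be the Fox completion [12] of $\mathcal F_0$ over $\mathcal C_s$, that is, its canonical extension to a branched covering. The local monodromy group $(\mathbb Z/6)^k$ of Lemma 3.3 contains no nontrivial scalar, as $k\le4$. So the part of $\mathcal F_s$ over $W$ is a disjoint union of polydisks $\tilde W$, each mapping to $W$ by
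$$t_i=s_i^6\quad(i\le k),\qquad t_i=s_i\quad(i>k). \tag{3.4.1}$$
The stabilizer of $\tilde W$ in $P\operatorname{Aut}\Lambda$ is generated by $k$ hexflections, the $i$th of which rotates the coordinate $s_i$. Thus $\mathcal F_s$ is a complex manifold. By naturality of the completion, the commuting actions of $G$ and $P\operatorname{Aut}\Lambda$ extend to it.

A *marking* of a smooth form is an isometry $H^2(S,\mathbb Z)\to\mathbb Z^{1,6}$ taking the hyperplane class to $(-3,1,\dots,1)$. By (3.1), marked forms make up a connected $W(E_6)$-covering $\mathcal M_0$ of $\mathcal C_0$. Let $\mathcal M_s$ be its Fox completion over $\mathcal C_s$. Let $\Gamma_\theta$ be the group of isometries of $\Lambda$ that act trivially on $\Lambda/\theta\Lambda$.

**(3.5) Lemma.** *A loop in $\mathcal C_0$ acts trivially on $H^2(S,\mathbb Z)$ if and only if it acts as a scalar on $\Lambda(T)/\theta\Lambda(T)$.*

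(3.6) The framed and marked moduli spaces are
$$M_s^f=G\backslash\mathcal F_s,\qquad M_s^m=G\backslash\mathcal M_s .$$
Normalize $P\mathcal C$ in the covering of marked surfaces, and let $M^m$ be the GIT quotient of the result with respect to the pullback of $\mathcal O(1)$. This is a normal projective variety with $W(E_6)\backslash M^m=M$. It is therefore the union of $M_s^m$ and finitely many points over $\infty$.

**(3.7) Proposition.** *The period map extends to a holomorphic submersion $g:\mathcal F_s\to\mathbb CH^4$. The group $G$ acts freely and properly on $\mathcal F_s$, and the induced map $g:M_s^f\to\mathbb CH^4$ is a local isomorphism of complex manifolds.*

Here is the main theorem, which is Theorem 3.17 of [2].

**(3.8) Theorem.** *The period map is an isomorphism of complex manifolds $M_s^f\to\mathbb CH^4$. For $k=0,\dots,4$ it takes the locus of surfaces with exactly $k$ nodes onto $\mathcal H^k$. It induces isomorphisms of analytic spaces*
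$$M_s^m\cong P\Gamma_\theta\backslash\mathbb CH^4,\qquad M_s\cong P\Gamma\backslash\mathbb CH^4,$$
*and these extend to compatible isomorphisms of $M^m$ and $M$ with the Satake–Baily–Borel compactifications.*

The corresponding statement for orbifolds is Theorem 3.20 of [2].

**(3.9) Theorem.** *Let $H$ be the stabilizer of $x\in\mathbb CH^4$ in $P\Gamma$ (resp. $P\Gamma_\theta$). Let $N$ be the subgroup generated by the reflections in $H$ whose mirrors belong to $\mathcal H$, and let $U$ be a small ball about $x$. Then $N\backslash U$, with its action of $H/N$, is a chart for the natural orbifold structure of $M_s$ (resp. $M_s^m$).*

(3.10) The proofs are arranged as follows. Section 4 proves Lemmas 2.3, 2.5, 3.2 and 3.5. The last of these uses Lemma 3.3, which is proved independently of it in §5. Proposition 3.7 is proved in §6. In §7 we study a neighborhood of $F_\infty$, obtaining the stabilizer of the cusp and the properness of the period map. The theorems follow in §8.

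## 4. Proofs of lemmas

**Proof of Lemmas 2.3 and 2.5**

(4.1) Put $Q=Y^3-F$. By Griffiths' theorem [13], the map $B\mapsto\operatorname{Res}(B\Omega/Q^{q+1})$ identifies the degree $3q-2$ part of the Jacobian ring of $Q$ with the graded piece $H^{3-q,q}$ of the Hodge filtration on $H^3(T,\mathbb C)$. That ring is $R\oplus YR$, where $R$ is the Jacobian ring of $F$. The Hilbert series of $R$ is $(1+t)^4$.

Since $\sigma^*\Omega=\omega\Omega$, the $\bar\omega$-eigenspace corresponds to $YR$. Its nonzero pieces are
$$H^{2,1}_{\bar\omega}\cong YR^0,\qquad H^{1,2}_{\bar\omega}\cong YR^3,$$
of dimensions 1 and 4. By the Hodge–Riemann relations, $h$ is negative on the first and positive on the second. This proves Lemma 2.3.

(4.2) The map $(X,Y)\mapsto(AX,Y)$ pulls $\phi(AF)$ back to $\det(A)\phi(F)$. For $A$ near the identity it induces parallel transport on cohomology, which gives the transformation law. Taking $A$ scalar gives $\Phi(\lambda^{-3}F)=\lambda^4\Phi(F)$.

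The derivative of $\phi$ in the direction of a cubic form $F'$ is $2\operatorname{Res}(YF'\Omega/Q^3)$. By (4.1) these derivatives span $H^3_{\bar\omega}$ modulo $\phi$. By homogeneity they include $\phi$. So $\Phi$ is a submersion. ∎

**Proof of Lemma 3.2**

(4.3) The surface has a cusp. Place it at $(0:1:0:0)$ with tangent cone $X_2X_3=0$, so that $F=C(X_0,X_2,X_3)-X_1X_2X_3$. Replace $(X_1,X_2,X_3)$ by $(t^{-2}X_1,tX_2,tX_3)$ and let $t\to0$. The limit is $cX_0^3-X_1X_2X_3$. It is semistable, so $c\ne0$, and we may rescale $X_0$. ∎

**Proof of Lemma 3.5**

(4.4) Let $p:T\to\mathbb P^3$ be the projection, and let $\mathcal L$ be the sheaf $p_*\mathbb Z/\mathbb Z$. Since $H^3(\mathbb P^3)=0$ and $H^4(\mathbb P^3)\to H^4(T)$ is injective, we have $\Lambda(T)=H^3(\mathbb P^3,\mathcal L)$.

The stalks of $\mathcal L$ vanish on $S$ and are free of rank one over $\mathcal E$ elsewhere. Let $j$ be the inclusion of $\mathbb P^3-S$. Summing over the three sheets modulo 3 gives an exact sequence
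$$0\to\mathcal L\xrightarrow{\ \theta\ }\mathcal L\to j_!\mathbb F_3\to0 .$$
Its cohomology sequence gives a monodromy-equivariant injection
$$\Lambda(T)/\theta\Lambda(T)\hookrightarrow H^3(\mathbb P^3,S;\mathbb F_3)=H^2(S,\mathbb F_3)/H^2(\mathbb P^3,\mathbb F_3).$$
So the projective monodromy group of $\Lambda(T)/\theta\Lambda(T)$ is a quotient of $W(E_6)$. By Lemma 3.3 with $k=2$ it contains $(\mathbb Z/2)^2$. By (3.1) it is therefore not a proper quotient. ∎

## 5. Topology of degenerations

Here we describe the vanishing cycles of nodes and cusps and prove Lemma 3.3. The standard facts on versal unfoldings, Milnor fibers and stabilization are in [3].

(5.1) Let $F_0$ be either a stable form or $F_\infty$. Cubic forms surject onto the direct sum of the Milnor algebras at the singular points of $F_0$. In the stable case, this holds because at most four points impose independent conditions on cubics. For $F_\infty$, the six forms $X_i^3$ and $X_0X_i^2$, $i=1,2,3$, map to a basis.

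By versality, near the $i$th singular point the threefold of a nearby form $F$ has an equation
$$y^3+uv=P_i(x),\qquad P_i=x^2-t_i\quad\text{or}\quad P_i=x^3+p_ix+q_i .$$
Here the local coordinates depend holomorphically on $F$, and $\sigma$ multiplies $y$ by $\omega$. The $t_i$, or the $p_i$ and $q_i$, are among the coordinates of a polydisk $W$ centered at $F_0$.

Choose disjoint Milnor balls $B_i\subset\mathbb P^4$ about the singular points, and shrink $W$. Outside the balls, the family of threefolds is then smooth and differentiably trivial over all of $W$. Thus $\Delta\cap W$ is the locus where some $P_i$ has a multiple root. For $F\in W-\Delta$, the intersection $T\cap B_i$ is a Milnor fiber, modeled on the affine threefold $y^3+uv=P_i(x)$.

**(5.2) Lemma.** *Let $P$ be a polynomial of degree $n+1$ with simple roots, joined by an embedded chain of $n$ arcs. Let $Z_P$ be the affine threefold $y^3+uv=P(x)$. Then $H_3(Z_P,\mathbb Z)$ has an $\mathcal E$-basis $\delta_1,\dots,\delta_n$, with $\delta_j$ supported over a small neighborhood of the $j$th arc, such that*
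$$h(\delta_j,\delta_l)=1\ \text{ if }|j-l|\le1,\qquad h(\delta_j,\delta_l)=0\ \text{ otherwise.}$$
*For $P=x^2-t$, the monodromy around $t=0$ multiplies $\delta_1$ by $-\omega$.*

**Proof:** Let $C_P$ be the curve $y^3=P(x)$. A 1-cycle on $C_P$ bounds a 2-chain in the $(x,y)$-plane, over which the circles $|u|=|v|$ sweep out a 3-cycle of $Z_P$. This is the stabilization isomorphism $H_1(C_P)\cong H_3(Z_P)$. It commutes with $\sigma$ and with monodromy, and it preserves intersection numbers up to a universal sign.

The curve retracts onto the preimage of the chain. The preimage of one arc consists of two vertices joined by three edges, so its first homology is free of rank one over $\mathcal E$. This gives the basis. Disjoint arcs give orthogonal classes.

Over a disk around one arc, the curve is a torus with one hole, whose intersection form is unimodular. Hence $h(\delta_j,\delta_j)=\pm1$, with a sign independent of $j$ and $P$. A surface with two nodes gives two orthogonal vectors of this norm in a lattice of signature $(4,1)$, so the sign is $+$.

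Over a disk around two adjacent arcs, the curve is a torus with three holes, whose intersection form is degenerate. Hence $|h(\delta_j,\delta_{j+1})|=1$. Multiplying the $\delta_j$ successively by units makes these products equal to 1.

Finally, the monodromy of $y^3=x^2-t$ is $(x,y)\mapsto(-x,\omega y)$, and the elliptic involution $x\mapsto-x$ acts on $H_1$ by $-1$. ∎

**Proof of Lemma 3.3**

(5.3) Take $W$ as in (5.1), and let $r_i\in\Lambda(T)$ be the image of the generator of $H_3(T\cap B_i)$. By Lemma 5.2 these are short roots, and they are orthogonal because the balls are disjoint. The $i$th meridian multiplies $r_i$ by $-\omega$ and fixes the others.

Lefschetz duality gives an exact sequence
$$H_3\Bigl(T-\bigcup B_i\Bigr)\to H_3(T)\to\bigoplus\operatorname{Hom}\bigl(H_3(T\cap B_i),\mathbb Z\bigr).$$
So a class orthogonal to all the $r_i$ is represented by a cycle outside the balls, where the family is trivial over $W$. Such a class is fixed by the local monodromy, and therefore the $i$th meridian acts as $R_{r_i}$.

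Up to a constant, the period over such a class is the integral of $Y\Omega/(Y^3-F)^2$ over a tube around the cycle. Near any point of $W$ the tube can be held fixed, so the period is holomorphic on $W$. ∎

## 6. The Jacobian of the period map

This section proves Proposition 3.7.

(6.1) Let $\tilde W$ be a chart of $\mathcal F_s$ as in (3.4). The substitution (3.4.1) kills the local monodromy, so there is a single-valued period vector $\Phi$ on $\tilde W\cap\mathcal F_0$. Regard the $r_i$ as elements of $\Lambda$, and write
$$\Phi=\Phi'+\sum c_ir_i$$
with $\Phi'$ orthogonal to the $r_i$. By Lemma 3.3, $\Phi'$ is holomorphic on $\tilde W$. Since $\Phi$ has negative norm,
$$\sum|c_i|^2<-h(\Phi',\Phi').$$
The $c_i$ are therefore locally bounded, and $\Phi$ extends holomorphically to $\tilde W$.

**(6.2) Lemma.** *The map $\Phi:\tilde W\to\mathbb C^{4,1}$ is a submersion.*

**Proof:** A basis of $\mathfrak{sl}(4,\mathbb C)$ gives fifteen linear vector fields on $\mathbb C^{20}$, independent at every stable form. Contract the standard volume form with all of them. The result is a 5-form $\nu$, homogeneous of degree 20. At each point of $\mathcal C_s$ it spans the line of 5-forms annihilated by contraction with each of these fields.

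By Lemma 2.5, the components of a local period vector on $\mathcal C_0$ therefore satisfy
$$d\Phi_0\wedge\dots\wedge d\Phi_4=J\nu ,$$
where $J$ is holomorphic, nowhere zero, and homogeneous of degree
$$5\cdot\left(-\tfrac43\right)-20=-\tfrac{80}{3}=-\tfrac56\cdot32 .$$
Two period vectors differ by an isometry of $\Lambda$, whose determinant is a sixth root of unity. So
$$K=J^6\operatorname{disc}^5$$
is a single-valued, nowhere zero holomorphic function on $\mathcal C_0$, homogeneous of degree zero.

Now work on $\tilde W$. The fifteen vector fields lift, because $G$ acts on $\mathcal F_s$, and their lifts are independent. By (3.4.1), the volume form pulls back to $(s_1\cdots s_k)^5$ times a volume form. Hence $\nu$ pulls back to $(s_1\cdots s_k)^5\tilde\nu$, where $\tilde\nu$ is nowhere zero and spans the 5-forms annihilated by the lifted fields. By (6.1),
$$d\Phi_0\wedge\dots\wedge d\Phi_4=\tilde J\tilde\nu$$
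with $\tilde J$ holomorphic on $\tilde W$. Off the nodal locus, $\tilde J=(s_1\cdots s_k)^5J$. Since $\operatorname{disc}$ is a unit times $(s_1\cdots s_k)^6$, we obtain
$$K=(\text{unit})\cdot\tilde J^{\,6}. \tag{6.2.1}$$

Thus $K$ is bounded near every stable form, and so extends holomorphically to $\mathcal C_s$. By Hartogs' theorem it extends to $\mathbb C^{20}$. An entire function that is homogeneous of degree zero is constant, and this constant is not zero. By (6.2.1), $\tilde J$ vanishes nowhere. ∎

(6.3) By Lemma 6.2, $\Phi(\tilde W)$ is open. It lies in the closure of the cone of negative vectors, and hence in that cone itself. So $g=[\Phi]$ extends to a submersion $\mathcal F_s\to\mathbb CH^4$. By continuity it remains $G$-invariant and $P\operatorname{Aut}\Lambda$-equivariant.

The group $G$ acts properly and with finite stabilizers on $\mathcal F_s$, because it does so on $\mathcal C_s$. Given $f\in\mathcal F_s$, choose a small 4-dimensional transversal $\Sigma$ to its orbit, invariant under the stabilizer $G_f$. Since $g$ is a submersion constant on orbits, it embeds $\Sigma$ as an open subset of $\mathbb CH^4$. Since $g$ is $G_f$-invariant, $G_f$ must fix $\Sigma$ pointwise.

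The orbits through $\Sigma$ fill an open set. By (3.1), some point of $\Sigma$ thus lies over a form with trivial stabilizer in $G$. Hence $G_f=1$, and $\Sigma$ is a chart of $M_s^f$. This proves Proposition 3.7. ∎

## 7. The tricuspidal surface

(7.1) Take $W$ and $B_1,B_2,B_3$ as in (5.1) for $F_0=F_\infty$. We let $B_i$ be centered at the singular point where $X_i\neq0$, and choose the balls so that permutations of $X_1,X_2,X_3$ permute them. As base point we use the smooth form
$$F_\infty+\varepsilon(X_1^3+X_2^3+X_3^3)\in W ,$$
with $\varepsilon\ne0$ small, and we identify its lattice with $\Lambda$.

Let $L_i\subset\Lambda$ be the image of $H_3(T\cap B_i)$. The $L_i$ are mutually orthogonal. By Lemma 5.2, $L_i$ is spanned by short roots $a_i,b_i$ with $h(a_i,b_i)=1$. The vector $\rho_i=b_i-a_i$ is the image of a generator of the radical of $H_3(T\cap B_i)$.

The group $\pi_1(W-\Delta)$ is the product of the three braid groups of the roots of the $P_i$. The half twist along an arc is a meridian for the nodal degeneration that shrinks the arc. By (5.3), the standard generators of the $i$th braid group therefore act as $R_{a_i}$ and $R_{b_i}$.

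**(7.2) Lemma.** *Each $\rho_i$ is a nonzero primitive vector of $\Lambda$.*

**Proof:** We treat $i=1$. The radicals form a local system over the connected set $W-\Delta$, so we may check the claim at any point of that set. Consider
$$F'=F_\infty+sX_0^2(X_2+X_3)+tX_1^3,\qquad 0<|t|\ll|s|\ll1 .$$
On the chart $X_1=1$, use the coordinates $x=X_0$, $y=Y$, $u=X_2-sx^2$ and $v=X_3-sx^2$. The threefold of $F'$ becomes
$$y^3+uv=s^2x^4+x^3+t .$$
The quartic has simple roots, three of them near 0. Choose a chain whose first two arcs are short and join these three roots. Lemma 5.2 gives cycles $\delta_1,\delta_2,\delta_3$, of which the first two form a basis for the Milnor fiber in $B_1$.

These compact cycles lie in the smooth locus. They therefore persist, with the same inner products, in the threefold of any smooth form close enough to $F'$. There $\rho_1$ is a unit multiple of $\delta_2-\delta_1$, and $h(\delta_2-\delta_1,\delta_3)=1$. ∎

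(7.3) Orthogonal null vectors in signature $(4,1)$ are proportional. After multiplying each pair $a_i,b_i$ by a unit, we may thus assume that $\rho_1=\rho_2=\rho_3=\rho$. The $a_i$ split off from $\Lambda$ with a complement of signature $(1,1)$ containing $\rho$. Hence
$$\rho^\perp=\mathcal Ea_1\oplus\mathcal Ea_2\oplus\mathcal Ea_3\oplus\mathcal E\rho. \tag{7.3.1}$$

Write $a=a_i$, $b=a+\rho$ and $E=R_aR_b$. The formula for a hexflection gives $E\rho=\rho$, $Ea=\bar\omega(a+\rho)$, and
$$Ex=x+h(x,\rho)(\bar\omega\rho-a)\qquad\text{for }x\perp a .$$
It follows that $E^3a=a$ and $(1+E+E^2)(\bar\omega\rho-a)=-\theta\rho$. So the full twist in the $i$th braid group acts as the transvection
$$\tau=E^3:\ x\mapsto x-\theta\,h(x,\rho)\,\rho , \tag{7.3.2}$$
which has infinite order in $P\operatorname{Aut}\Lambda$.

**(7.4) Lemma.** *$P\Gamma$ contains the stabilizer of $\mathcal E\rho$ in $P\operatorname{Aut}\Lambda$.*

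**Proof:** Let $\gamma$ be an isometry preserving $\mathcal E\rho$. We reduce it to the identity using units and elements of $\Gamma$. By (7.3.1), the short roots in $\rho^\perp$ are the vectors $ea_i+\lambda\rho$, with $e$ a unit and $\lambda\in\mathcal E$. So $\gamma$ permutes the lattices $L_i=\mathcal Ea_i\oplus\mathcal E\rho$.

Permutations of $X_1,X_2,X_3$ fix the base point and realize every permutation of the $L_i$. They act by elements of $\Gamma$, since $GL(4,\mathbb C)$ is connected. We may therefore assume that $\gamma$ preserves each $L_i$. After multiplying by a unit, we may also assume that it fixes $\rho$.

The hexflections $R_{a_i}$ and $R_{b_i}$ fix $\rho$ and the $a_j$ with $j\neq i$. On the roots $ea_i+\lambda\rho$ they act by
$$(e,\lambda)\mapsto(-\omega e,\lambda),\qquad(e,\lambda)\mapsto(-\omega e,\lambda+\bar\omega e).$$
Together they can change $e$ at will and add any unit to $\lambda$, so they act transitively on these roots. We may therefore assume that $\gamma$ fixes each $a_i$, and hence all of $\rho^\perp$.

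For every $x$, the vector $\gamma x-x$ is then orthogonal to $\rho^\perp$, so it lies in $\mathcal E\rho$. Since $h(\cdot,\rho)$ maps $\Lambda$ onto $\mathcal E$, we have $\gamma x=x+\lambda h(x,\rho)\rho$ for some $\lambda\in\mathcal E$. This map is an isometry only if $\lambda+\bar\lambda=0$, that is, $\lambda\in\theta\mathbb Z$. So $\gamma$ is a power of $\tau$. ∎

**(7.5) Lemma.** *The map $M_s\to P\operatorname{Aut}\Lambda\backslash\mathbb CH^4$ induced by $g$ is proper.*

**Proof:** For $x\in\mathbb CH^4$, let $\ell(x)$ be the infimum of the distances $d(x,\gamma x)$ over the elements $\gamma\in P\operatorname{Aut}\Lambda$ of infinite order. This function is continuous and invariant. It is positive because the group acts properly discontinuously. So $\ell\circ g$ descends to $\mathcal C_s$ and to $M_s$, and it is bounded away from zero on the preimage of any compact set. As $M$ is compact, it suffices to show that $\ell\circ g$ tends to 0 at $\infty$.

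First let $F$ tend to $F_\infty$ in $W-\Delta$. Replace its coordinates $(p_1,q_1)$ by $(z^2p_1,z^3q_1)$, keeping the others fixed. This maps a punctured disk $0<|z|<c(F)$ into $W-\Delta$, where $c(F)\to\infty$. The circle $|z|=1$ becomes a loop at $F$ representing a full twist, so its monodromy has infinite order by (7.3.2).

Apply the Schwarz lemma to the period map on the universal cover of the punctured disk. It bounds $\ell(g(F))$ by a fixed multiple of the hyperbolic length of that circle, which is $2\pi/\log c(F)$. Thus $\ell(g(F))\to0$. By continuity, the same holds as $F\to F_\infty$ in $\mathcal C_s$.

It remains to see that a sequence in $M_s$ tending to $\infty$ has a subsequence represented by forms tending to $F_\infty$. Fix a norm on $\mathbb C^{20}$. Choose representatives $F_n$ of minimal norm in their closed $SL(4,\mathbb C)$-orbits, and scale them to have norm 1. A subsequence converges to a form $F$ with $\|AF\|\ge1$ for all $A\in SL(4,\mathbb C)$. This form is semistable and maps to $\infty$. By Lemma 3.2 and a diagonal argument, suitable $G$-translates of a further subsequence tend to $F_\infty$. ∎

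## 8. Proof of the main theorem

**The covering argument**

(8.1) Let $X$ be the component of $M_s^f$ containing the base point. Its stabilizer is $P\Gamma$, and $P\Gamma\backslash X=M_s$. By Proposition 3.7, the metric of $\mathbb CH^4$ pulls back to a $P\Gamma$-invariant Riemannian metric on $X$. We claim that this metric is complete.

Let $(x_n)$ be a Cauchy sequence. Then $g(x_n)$ converges, so by Lemma 7.5 a subsequence of $(x_n)$ converges in $M_s$. Passing to it, we find $\gamma_n\in P\Gamma$ and $x\in X$ with $\gamma_nx_n\to x$. Choose $\varepsilon>0$ so that the closed $2\varepsilon$-ball about $x$ is compact. For large $n$, the closed $\varepsilon$-ball about $x_n$ is then compact and contains a tail of the sequence. This proves the claim.

A local isometry from a complete manifold to a connected one is a covering map. Since the ball is simply connected,
$$g:X\xrightarrow{\ \cong\ }\mathbb CH^4,\qquad M_s\cong P\Gamma\backslash\mathbb CH^4 . \tag{8.1.1}$$

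**The monodromy group**

**(8.2) Lemma.** *Let $Z$ and $Z'$ be connected compact normal analytic spaces of positive dimension. An isomorphism between the complements of finite subsets extends to an isomorphism $Z\cong Z'$.*

**Proof:** A normal point has arbitrarily small neighborhoods that remain connected when the point is removed. So the removed points are exactly the ends of the complement, and the isomorphism extends to a homeomorphism. By the Riemann extension theorem, this homeomorphism and its inverse are holomorphic. ∎

(8.3) By (8.1.1) and Lemma 7.5, the map $P\Gamma\backslash\mathbb CH^4\to P\operatorname{Aut}\Lambda\backslash\mathbb CH^4$ is proper. Its general fiber is the discrete set $P\Gamma\backslash P\operatorname{Aut}\Lambda$, so $P\Gamma$ has finite index.

For a subgroup of finite index, the Satake–Baily–Borel compactification is a normal projective variety. It adds one point for each of the finitely many orbits of primitive null sublattices of rank one in $\Lambda$ [4]. Lemma 8.2 now gives
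$$M\cong\overline{P\Gamma\backslash\mathbb CH^4}. \tag{8.3.1}$$

(8.4) Since $M-M_s$ is one point, (8.3.1) shows that $P\Gamma$ is transitive on the primitive null sublattices of rank one. By Lemma 7.4 it contains the full stabilizer of one of them. Therefore
$$P\Gamma=P\operatorname{Aut}\Lambda .$$
In particular, $\mathcal F_0$ is connected and $X=M_s^f$.

The rest of Theorem 2.7 follows quickly. Meridians generate $\pi_1(\mathcal C_0)$, so $\Gamma$ is generated by hexflections in short roots. It contains all of them, by the transitivity noted in (2.6). Modulo $\theta$ they become reflections in vectors of norm 1, which have spinor norm 1. On the other hand, $-1$ has spinor norm $-1$. Finally, the loop $e^{it}F$, $0\le t\le2\pi$, has monodromy $\omega$, so $\operatorname{Aut}\Lambda=\pm\Gamma$. Hence $\Gamma$ is the kernel of the spinor norm. ∎

**Proof of Theorem 3.8**

(8.5) The isomorphisms for $M_s^f$, $M_s$ and $M$ are given by (8.1.1), (8.3.1) and (8.4).

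Let $D\subset\mathbb CH^4$ be the image of the nodal locus. It is a nonempty closed hypersurface, invariant under $P\operatorname{Aut}\Lambda$. In a chart (3.4.1), each branch $s_i=0$ of the nodal locus is fixed pointwise by a hexflection, so it maps into a mirror. Thus $D\subset\mathcal H$. Since mirrors are irreducible, $D$ is a union of mirrors. Transitivity on short roots gives $D=\mathcal H$.

At a framed form with $k$ nodes the nodal locus has exactly $k$ branches, and $g$ is a submersion. So exactly $k$ mirrors pass through the period point. As $g$ is surjective, the $k$-nodal locus maps onto $\mathcal H^k$.

(8.6) By Lemma 3.5, the connected coverings $P\Gamma_\theta\backslash\mathcal F_0$ and $\mathcal M_0$ of $\mathcal C_0$ correspond to the same subgroup of $\pi_1(\mathcal C_0)$. They are therefore isomorphic, and the isomorphism is $G$-equivariant because $G$ is connected. It extends to their Fox completions $P\Gamma_\theta\backslash\mathcal F_s$ and $\mathcal M_s$. Dividing by $G$ gives
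$$M_s^m\cong P\Gamma_\theta\backslash M_s^f\cong P\Gamma_\theta\backslash\mathbb CH^4 .$$
By (3.6) and Lemma 8.2, this extends to $M^m\cong\overline{P\Gamma_\theta\backslash\mathbb CH^4}$. The extension is compatible with (8.3.1), since it is so on a dense open set. This proves Theorem 3.8. ∎

**Proof of Theorem 3.9**

(8.7) We now know that $g:\mathcal F_s\to\mathbb CH^4$ is an equivariant principal $G$-bundle. By (3.4) and (8.5), the stabilizer in $P\Gamma$ of a point $f\in\mathcal F_s$ is the group $(\mathbb Z/6)^k$ generated by the hexflections in the mirrors through $g(f)$. Its stabilizer in $P\Gamma_\theta$ is the subgroup $(\mathbb Z/3)^k$.

Take $U$ so small that it meets only the mirrors through $x$ and is disjoint from its other translates. In either case $N\backslash U$ is a manifold, and the stabilizer of each $f\in g^{-1}(U)$ equals the stabilizer of $g(f)$ in $N$. It follows that $G$ and $H/N$ each act freely on $N\backslash g^{-1}(U)$.

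This space is thus both a principal $G$-bundle over $N\backslash U$ and an unramified $H/N$-covering of a $G$-invariant open subset of $\mathcal C_s$ (resp. $\mathcal M_s$). The orbifold quotient of that open subset by $G$ is therefore the orbifold quotient of $N\backslash U$ by $H/N$. ∎

## 9. Notation

| | |
|---|---|
| $\mathcal C,\mathcal C_0,\mathcal C_s,\Delta$ | nonzero, smooth, stable and singular forms; (2.1), (3.1) |
| $S,T,\sigma,G$ | surface, threefold, deck transformation, group acting on forms; (2.1) |
| $\Lambda(T),\Lambda,h$ | Eisenstein lattices and their hermitian form; (2.2), (2.4) |
| $\phi,\Phi,g$ | residue class, period vector, period map; (2.2), (2.4), (2.6) |
| $\Gamma,\Gamma_\theta$ | monodromy group and congruence subgroup; (2.6), (3.4) |
| $R_r,\mathcal H,\mathcal H^k$ | hexflection, union of mirrors, its strata; (2.6) |
| $\mathcal F_0,\mathcal F_s,\mathcal M_0,\mathcal M_s$ | framed and marked forms; (2.6), (3.4) |
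| $M_s,M,M_s^f,M_s^m,M^m$ | moduli spaces; (3.1), (3.6) |
| $F_\infty,\rho$ | tricuspidal form and its null vector; (3.1), (7.3) |
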